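# Sharp oracle thresholds for partially linear additive quantile regression in ultra-high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the penalty level and the signals can be in the oracle theory of nonconvex penalized quantile regression with a partially linear additive structure. Suppose there are $p$ candidate linear covariates and the oracle model has dimension $m$. Apart from the spline bias, the threshold for the penalty level is $\sqrt{\log(p\vee n)/n}+m/n$, and signals of that order suffice. For $m=o(\sqrt n)$ we need only bounded covariates and eigenvalue conditions. For larger $m$, up to $o(n/\log n)$, we also need certain regression residuals to be bounded. An example shows that neither term can be removed. Under a small-ball condition, the local linear approximation algorithm finds the oracle estimator, and in a range that we identify the oracle estimator is the global minimizer. We also prove asymptotic normality under the optimal condition $m^2/n\to0$. The main tool is a finite-sample sub-Gaussian inequality for regression rank scores that holds for every design and all response densities.

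*Keywords:* quantile regression, nonconvex penalty, oracle property, partially linear model, rank scores.

## 1. Introduction

We consider independent responses following the model

$$Y_i=x_i'\beta_0+g_0(z_i)+\varepsilon_i,\qquad \Pr(\varepsilon_i\le 0)=\tau,\qquad i=1,\dots,n. \tag{1.1}$$

Here $x_i\in\mathbb R^p$, $z_i\in[0,1]^d$, and $g_0(z)=g_{00}+\sum_{j=1}^d g_{0j}(z_j)$. The integer $d\ge0$ and the level $\tau\in(0,1)$ are fixed. The vector $\beta_0$ has $q$ nonzero entries, and $p$ may grow exponentially in a power of $n$. All statements are conditional on the covariates, on which the error distributions may depend. We write $L=\log(p\vee n)$.

Sherwood and Wang (2016) approximated $g_0$ by splines with $k$ knots and applied the SCAD or MCP penalty, at level $\lambda$, to the linear coefficients. Their main theorem says that the oracle estimator is a local minimizer with probability tending to one. It assumes $q=O(n^{c})$ for some $c<1/3$, and

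$$\min_{\beta_{0j}\ne0}|\beta_{0j}|\gg\lambda\gg n^{-1/2}\max\{q,\;k,\;\sqrt{\log p}\}.$$

This extended the result of Wang, Wu and Li (2012) for linear models.

Other oracle results for the check loss also pay a power of $q$. Fan, Xue and Zou (2014) showed that the local linear approximation (LLA) algorithm finds the oracle estimator when the signals are at least of order $\sqrt{q\log p/n}$. Jacobson, Ham and Sherwood (2026) obtained such a result uniformly over quantile levels, with $\lambda\gg\sqrt{qL/n}$.

Tan, Wang and Zhou (2022) reached the order $\sqrt{\log p/n}$ by smoothing the loss, which also changes the oracle estimator. They need a further design assumption and a growth restriction on $q$. In the version for composite quantile regression, Moon and Zhou (2023) require $n\gtrsim q^{8/3}/(\log p)^{5/3}$ and bounded $\ell_1$ norms for the regressions of inactive on active covariates.

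A similar barrier appears without a penalty. With $m$ regressors in a general design, the best condition we know for asymptotic normality is $m^3\log^2n=o(n)$ [Welsh (1989); He and Shao (2000)]. Smoothing improves this to $m^{8/3}=o(n)$ [He et al. (2023)].

We work with the unsmoothed loss and let $m\asymp q+k$ be the dimension of the oracle model. Leaving the spline bias aside, our results are as follows.

1. The oracle estimator is a local minimizer once $\lambda$ exceeds a constant multiple of $\sqrt{L/n}+m/n$ and the signals exceed a constant multiple of $\lambda$. If $m=o(\sqrt n)$, no new assumption is needed. For larger $m$, the term $m/n$ is multiplied by the size of certain regression residuals.
2. Both terms are necessary. In particular, the level $\sqrt{L/n}$ does not suffice throughout the range $qL=o(n)$.
3. At the same threshold, under a small-ball condition, LLA finds the oracle estimator in $O(\log n)$ steps. If $q\lambda^2$ is small and the errors are uniformly integrable, the oracle estimator is the global minimizer.
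4. Linear contrasts of the oracle estimator are asymptotically normal if $m=o(\sqrt n)$. This can fail if $m=O(\sqrt n)$.

The usual approach bounds the nonsmooth score uniformly near the true parameter. That leaves a remainder of order $(m/n)^{3/4}$, which is the source of the $n^{1/3}$ barrier. We instead start from the exact distribution of a regression quantile, due to Koenker and Bassett (1978), and tilt it exponentially. The rank scores then split into a smooth function of the fit, a sub-Gaussian vector, and a bounded vector with $m$ nonzero entries.

Exact calculations with rank scores have also been used for fixed-effects panels; see Chiang and Wu (2026) and the work cited there. Our lower bound rests on the incidental parameter bias familiar from that setting. Gibbs, Cherian and Candès (2025) relate rank scores to leave-one-out coverage. Our contraction argument for LLA follows the multistage analyses of T. Zhang (2010) and Tan, Wang and Zhou (2022). Global optimality for penalized least squares was studied by Zhang and Zhang (2012).

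Section 2 treats the oracle estimator and Section 3 the penalized estimator. Section 4 describes what remains open. All proofs are in the Appendix.

## 2. The oracle model with a diverging number of parameters

Let $A=\{j:\beta_{0j}\neq0\}$. Let $X$ be the $n\times p$ design matrix, with columns $X_j$, and let $X_A$ consist of the active columns. We write $\|\cdot\|$ for the Euclidean norm.

### 2.1. Oracle estimator

Consider additive splines with $k$ quasi-uniform knots per coordinate, including the constants. Let $W$ be an $n\times J$ matrix, with rows $W_i'$, whose columns form a basis for these splines evaluated at the data. Thus $J\asymp k$, except that $J=1$ when $d=0$. Put $S=(X_A,W)$, with rows $s_i'$, and $m=q+J$. Define

$$\mathcal L(\beta,\xi)=n^{-1}\sum_{i=1}^n\rho_\tau(Y_i-x_i'\beta-W_i'\xi),\qquad \rho_\tau(t)=t\{\tau-I(t<0)\}.$$

The oracle estimator $(\hat\beta,\hat\xi)$ solves

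$$\min\{\mathcal L(\beta,\xi):\ \beta_{A^c}=0\}. \tag{2.1}$$

Ties are broken by a fixed rule given in Section A.1.1. We write $\hat\theta=(\hat\beta_A',\hat\xi')'$.

Almost surely the fit interpolates exactly $m$ observations, which form a set $h$. There is then a unique vector $\hat\alpha\in[\tau-1,\tau]^n$ such that

$$S'\hat\alpha=0,\qquad \hat\alpha_i=\tau-I(Y_i<s_i'\hat\theta)\quad\text{for } i\notin h.$$

Its entries are the centered regression rank scores of Gutenbrunner and Jurečková (1992).

Our first result does not use model (1.1).

**Theorem 2.1.** *Let $S$ be any $n\times m$ matrix of rank $m$, and let $Y_1,\dots,Y_n$ be independent with Lebesgue densities. Let $U_i$ be the distribution function of $Y_i$ evaluated at $s_i'\hat\theta$. Define*

$$\zeta_i=\tau-\hat\alpha_i-U_i\quad(i\notin h),\qquad \zeta_i=1-2U_i\quad(i\in h).$$

*Then*

$$E\exp(w'\zeta)\le\exp(\|w\|^2/4)\qquad\text{for every } w\in\mathbb R^n.$$

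*Moreover $\hat\alpha_i=\tau-U_i-\zeta_i-e_i$, where $e_i=0$ for $i\notin h$ and $|e_i|\le1$ for $i\in h$.*

In particular, $\Pr(|w'\zeta|>\|w\|\sqrt t)\le2e^{-t}$, whatever the dimension.

### 2.2. Asymptotic properties

Let $F_i$ and $f_i$ be the distribution function and density of $\varepsilon_i$. The constants in the following conditions do not depend on $n$.

**Condition 1 (Errors).** There are $t_0,f_-,f_+>0$ such that $f_-\le f_i\le f_+$ and $|f_i'|\le f_+$ on $[-2t_0,2t_0]$ for every $i$.

**Condition 2 (Covariates).** We have $|x_{ij}|\le C_1$. The orthogonal projection $P_W$ onto the columns of $W$ has diagonal entries at most $C_1J/n$. Also,

$$\lambda_{\max}(n^{-1}X_A'X_A)\le C_1,\qquad \lambda_{\min}\{n^{-1}X_A'(I-P_W)X_A\}\ge1/C_1.$$

**Condition 3 (Nonlinear components).** If $d\geq1$, each $g_{0j}$ is Hölder of order $r\ge3/2$, the splines have order at least $r$, and $k\gtrsim n^{1/(2r+1)}$.

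**Condition 4 (Model size).** We have $m\ge\log n$ and $m\log n=o(n)$.

Conditions 1–3 are fixed-design forms of those in Sherwood and Wang (2016), whose eigenvalue condition we read as a two-sided bound. The bound on $P_W$ is the usual property of splines when the density of $z_i$ is bounded above and below. Condition 4 replaces their restriction on $q$, and its first part is automatic when $d\ge1$.

Let $B=\operatorname{diag}\{f_1(0),\dots,f_n(0)\}$, and let $\mathbf g$ be the vector with entries $g_0(z_i)$. For $1\le j\le p$, regress $X_j$ by least squares, with weights $f_i(0)$, on the columns of $S$ other than $X_j$ itself. Let $w_j$ be the residual vector. Set

$$M_n=\begin{cases}1,&\text{if } m=o(\sqrt n),\\ \max\{1,\ \max_j\|w_j\|_\infty\},&\text{otherwise,}\end{cases}\qquad \gamma_n=\max_j n^{-1}|w_j'B\mathbf g|,$$

and define

$$\lambda^*=\sqrt{L/n}+M_n\,m/n+\gamma_n. \tag{2.2}$$

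The term $\gamma_n$ is the spline bias that weighted least squares would also have. It is $O(k^{-r})$, and it vanishes when $d=0$. It is negligible for $k\asymp n^{1/(2r)}$, a choice for which $k=O(n^{1/3})$.

Boundedness of $M_n$ plays the role of the $\ell_1$ condition of Moon and Zhou (2023). For bounded covariates, that condition bounds the population residuals of the inactive covariates.

**Theorem 2.2.** *Assume Conditions 1–4. There is a constant $C_0$ such that, with probability tending to one,*

$$\max_{j\in A}|\hat\beta_j-\beta_{0j}|\le C_0\lambda^*,\qquad \max_{j\notin A}n^{-1}|X_j'\hat\alpha|\le C_0\lambda^*.$$

**Theorem 2.3.** *Assume Conditions 1–4 and $m=o(\sqrt n)$. For any sequence of nonzero vectors $c\in\mathbb R^q$, put $w_c=S(S'BS)^{-1}(c',0')'$. Then*

$$\frac{c'(\hat\beta_A-\beta_{0A})-w_c'B\mathbf g}{\sqrt{\tau(1-\tau)}\,\|w_c\|}\ \xrightarrow{d}\ N(0,1).$$

*The term $w_c'B\mathbf g$ may be omitted if $d=0$ or $nk^{-2r}\to0$.*

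The denominator is the usual sandwich standard error. With $d=0$, the theorem applies to ordinary linear quantile regression.

## 3. Nonconvex penalized estimation with ultra-high dimensional covariates

### 3.1. Penalized estimator

The objective function is

$$Q(\beta,\xi)=\mathcal L(\beta,\xi)+\sum_{j=1}^p p_\lambda(|\beta_j|).$$

We assume that $p_\lambda(0)=0$ and that, for a fixed $a>1$,

$$0\le p_\lambda'\le\lambda,\qquad p_\lambda'(t)\ge\lambda/2\ \text{ for } t\le\lambda/2,\qquad p_\lambda'(t)=0\ \text{ for } t\ge a\lambda. \tag{3.1}$$

Both SCAD [Fan and Li (2001)] and MCP [C.-H. Zhang (2010)] satisfy (3.1) for every permitted value of their parameter $a$.

### 3.2. Computing the estimator

Given $\beta^{(0)}$, the LLA algorithm of Zou and Li (2008) solves the linear programs

$$(\beta^{(t)},\xi^{(t)})\in\operatorname*{argmin}_{\beta,\xi}\Big\{\mathcal L(\beta,\xi)+\sum_j p_\lambda'(|\beta_j^{(t-1)}|)\,|\beta_j|\Big\},\qquad t\ge1.$$

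Any minimizer may be chosen at each step.

### 3.3. Asymptotic theory

Write $\beta_{\min}=\min_{j\in A}|\beta_{0j}|$.

**Theorem 3.1.** *Assume Conditions 1–4. If $\lambda\ge4C_0\lambda^*$ and $\beta_{\min}\ge(a+1)\lambda$, then with probability tending to one the oracle estimator is a local minimizer of $Q$.*

**Remark.** In the setting of Sherwood and Wang (2016), $m=o(\sqrt n)$ and $\lambda^*\lesssim\sqrt{L/n}+\sqrt{k/n}$. Theorem 3.1 therefore contains their Theorem 3.1. With $k\asymp n^{1/(2r)}$, it allows $\lambda\asymp\beta_{\min}\asymp\sqrt{L/n}$ for every $q=o(\sqrt n)$. If $M_n$ is bounded, it allows the same for every $q=O(\sqrt{nL})$ that satisfies Condition 4.

To compare the oracle estimator with distant points, we need to separate the active covariates from the inactive ones. Call $b\in\mathbb R^p$ *$N$-sparse* if it has at most $N$ nonzero entries outside $A$.

**Condition 5 (Small ball).** There is $\kappa>0$ such that, for every $(\kappa n/L)$-sparse $b$ and every $\xi$,

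$$\#\{i:|x_i'b+W_i'\xi|\ge\kappa\|b\|\}\ge\kappa n.$$

Suppose the covariates are i.i.d. and $\Pr(|x'b-t|\ge\kappa_0\|b\|\mid z)\ge\kappa_0$ for all $b$ and $t$. Then Condition 5 holds with probability tending to one for some $\kappa$, by the Vapnik–Chervonenkis inequality.

**Theorem 3.2.** *Assume Conditions 1–5. There are constants $K,c_0>0$ such that, if $\lambda\to0$, $\lambda\ge K\lambda^*$ and $\beta_{\min}\ge K\lambda$, the following hold with probability tending to one.*

1. *For every start with $\|\beta^{(0)}-\beta_0\|\le1$, all LLA iterates with $t\ge\log n$ solve the oracle problem (2.1). If $q\lambda^2\le c_0$, the same holds for the start $\beta^{(0)}=0$.*
2. *If $q\lambda^2\le c_0$ and the errors are uniformly integrable, the oracle estimator is a global minimizer of $Q$, and every global minimizer solves (2.1).*

**Remark.** A bound on $q\lambda^2$ is necessary in part 2. Suppose all signals are of order $\lambda$. Replacing $\hat\beta$ by zero raises the loss by $O(\sqrt q\,\lambda)$ and lowers the penalty by at least $q\lambda^2/4$. So the oracle estimator is not the global minimizer when $q\lambda^2$ is large.

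The last theorem shows that the thresholds are sharp, already when $d=0$.

**Theorem 3.3.** *Let $\tau=1/2$ and $d=0$. Let $m$ be a power of two and $n=mT$ with $T$ odd. Assume Condition 4, $p\ge2n$ and $L=o(n)$.*

1. *There are a constant $c>0$ and models satisfying Conditions 1–4, with $q=m-1$, $M_n\le2$ and $\beta_{\min}=2$, for which the following holds with probability tending to one. The oracle estimator is not a local minimizer of $Q$ for any*
$$\lambda\le c\{\sqrt{L/n}+m/n\}.$$
2. *If $m\ge25\sqrt n$, there are models satisfying Conditions 1–4, with $q=m$, in which $\liminf\Pr(\hat\beta_j\le\beta_{0j})\ge3/4$ for one active coordinate $j$. The conclusion of Theorem 2.3 then fails.*

## 4. Discussion

The check loss need not be smoothed to attain the oracle property at the level $\sqrt{L/n}$. The obstruction is a bias of order $m/n$, the same order as in smooth $M$-estimation [Huber (1973)], and it matters only when $m$ exceeds $\sqrt{nL}$.

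Our upper and lower bounds match when $m=o(\sqrt n)$, and for larger $m$ they match when $M_n$ is bounded. We have not determined whether the factor $M_n$ can be removed for general designs with $m\gtrsim\sqrt n$. We have also treated only one quantile level, and we have not studied data-driven choices of $\lambda$.

## Appendix

The letters $c$ and $C$ denote positive constants that depend only on $\tau$, $a$ and the constants in the conditions. They may change between lines. The variables $\eta_i$ are independent random signs.

We use the following form of symmetrization and contraction [Ledoux and Talagrand (1991), Lemma 6.3 and Theorem 4.12]. Let $g_i$ be independent random functions with $g_i(0)=0$ and nonrandom Lipschitz constants $\ell_i$. For bounded $\mathcal T\subset\mathbb R^n$ and $s\ge1$,

$$\Big\|\sup_{v\in\mathcal T}\Big|\sum_i\{g_i(v_i)-Eg_i(v_i)\}\Big|\Big\|_{L^s}\le4\Big\|\sup_{v\in\mathcal T}\Big|\sum_i\eta_i\ell_iv_i\Big|\Big\|_{L^s}. \tag{A.1}$$

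### A.1. Derivation of the results in Section 2

#### A.1.1. Notation and the tie-breaking rule

A *pattern* is a pair $(h,\sigma)$, where $h$ indexes $m$ linearly independent rows of $S$ and $\sigma\in\{-1,1\}^{h^c}$. Its *cell* is the set of $y\in\mathbb R^n$ such that $y_i-s_i'S_h^{-1}y_h$ has sign $\sigma_i$ for every $i\notin h$.

For $\varsigma\in\mathbb R^m$, let $\alpha(h,\sigma,\varsigma)$ be the unique vector with $S'\alpha=\varsigma$ and $\alpha_i=\tau-I(\sigma_i=-1)$ for $i\notin h$. For $y$ in the cell, the subgradient condition shows that $S_h^{-1}y_h$ minimizes

$$\sum_i\rho_\tau(y_i-s_i'\theta)+\varsigma'\theta \tag{A.2}$$

if and only if $\alpha_h\in[\tau-1,\tau]^m$. It is the unique minimizer if $\alpha_h\in(\tau-1,\tau)^m$. In that case we call the pattern *admissible*.

There are finitely many patterns. We can therefore fix a small nonrandom $\varsigma$, outside finitely many hyperplanes, with three properties:

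- the function (A.2) is coercive;
- no $\alpha_i(h,\sigma,\varsigma)$ with $i\in h$ equals $\tau$ or $\tau-1$;
- every admissible pattern has $\alpha(h,\sigma,0)\in[\tau-1,\tau]^n$.

For almost every $y$, no fit interpolates more than $m$ points. Also, (A.2) has a minimizer at a vertex. Hence **the admissible cells partition $\mathbb R^n$ up to a null set**.

On the cell containing $Y$, set $\hat\theta=S_h^{-1}Y_h$ and $\hat\alpha=\alpha(h,\sigma,0)$. By the third property, $\hat\theta$ solves (2.1). Admissibility does not depend on $y$, and each cell is a product set once $y_h$ is fixed. This gives the following fact.

**(CI)** Given $\mathcal F=\sigma(h,\sigma,Y_h)$, the $Y_i$ with $i\notin h$ are independent. Each has its original law conditioned on lying on the side $\sigma_i$ of $s_i'\hat\theta$.

We now introduce notation for model (1.1). By spline approximation [Schumaker (1981)], there is $\xi_0$ such that $u=\mathbf g-W\xi_0$ satisfies $\|u\|_\infty\le Ck^{-r}$. When $d=0$, take $u=0$. By Condition 3,

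$$\|u\|^2\le n\|u\|_\infty^2\le C\min(m,n^{1/4}). \tag{A.3}$$

Put $\theta_0=(\beta_{0A}',\xi_0')'$ and

$$\hat v=S(\hat\theta-\theta_0),\qquad \delta=\hat v-u,\qquad \phi_i=U_i-\tau=F_i(\delta_i)-\tau,\qquad \psi_i=\tau-I(\varepsilon_i<0).$$

The oracle residuals are $r_i=\varepsilon_i-\delta_i$.

Let $\mathcal V$ be the column space of $S$, and let $P$ be the orthogonal projection onto it. By Condition 2, each row of $P_WX_A$ has squared norm at most $CJ$. So each row of $(I-P_W)X_A$ has squared norm at most $Cm$, and

$$P_{ii}\le Cm/n,\qquad \|v\|_\infty\le C\sqrt{m/n}\,\|v\|\quad\text{for } v\in\mathcal V. \tag{A.4}$$

Let $H(t)=\min(|t|,t^2)$, and let $H(v)=\sum_iH(v_i)$ for vectors. Then $H(s+t)\le4H(s)+4H(t)$. Condition 1 gives, for all $t$,

$$|F_i(t)-\tau|\le C|t|,\qquad |F_i(t)-\tau-f_i(0)t|\le CH(t),\qquad cH(t)\le\int_0^t(F_i-\tau)\le CH(t). \tag{A.5}$$

#### A.1.2. Technical lemmas

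Put $\Lambda(x,y)=\log(1-x+xe^y)-xy$ for $x\in[0,1]$. Hoeffding's lemma gives $0\le\Lambda(x,y)\le y^2/8$. Let $n_i=1+I(i\in h)$.

**Lemma 1.** *In the setting of Theorem 2.1, let $\chi_1,\dots,\chi_n$ be nonrandom, nondecreasing $C^1$ functions on $[0,1]$. Then $Ee^{\mathcal E}=1$, where*

$$\mathcal E=\sum_{i=1}^n\big\{\chi_i(U_i)\zeta_i-n_i\Lambda(U_i,\chi_i(U_i))\big\}+\sum_{i\in h}\log\{1+U_i(1-U_i)\chi_i'(U_i)\}.$$

*Proof.* Set $N_i(x)=1-x+xe^{\chi_i(x)}$ and $G_i(x)=xe^{\chi_i(x)}/N_i(x)$. Each $G_i$ is an increasing bijection of $[0,1]$, and

$$\frac{G_i(x)}x=\frac{e^{\chi_i}}{N_i},\qquad \frac{1-G_i(x)}{1-x}=\frac1{N_i},\qquad G_i'(x)=\frac{e^{\chi_i}}{N_i^2}\{1+x(1-x)\chi_i'\}.$$

Substituting the definition of $\zeta$ gives

$$e^{\mathcal E}=\prod_{i\in h}G_i'(U_i)\prod_{\sigma_i=-1}\frac{G_i(U_i)}{U_i}\prod_{\sigma_i=1}\frac{1-G_i(U_i)}{1-U_i}.$$

Integrate this over an admissible cell, first in the variables outside $h$. These integrations produce factors $U_i$ and $1-U_i$, which cancel the denominators. What remains is the probability of the same cell when the distribution function of each $Y_i$ is composed with $G_i$. The admissible cells form a partition, so these probabilities sum to one. ∎

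**Lemma 2.** *In model (1.1), for each nonrandom $c\in[0,1]^n$ there is a random variable $\mathcal E$ with $Ee^{\mathcal E}=1$ such that*

$$\frac{\tau(1-\tau)}4\sum_{i\in h}c_i\le\sum_{i=1}^n c_i\phi_i\psi_i+C\sum_{i=1}^n c_i\phi_i^2+\mathcal E.$$

*Proof.* Apply Lemma 1 with $\chi_i(x)=c_i(x-\tau)$. Then $\chi_i(U_i)=c_i\phi_i$, and the $i$th term involving $\Lambda$ is at most $c_i\phi_i^2/4$.

For $i\notin h$, both $\phi_i$ and $\psi_i-\hat\alpha_i$ have the weak sign of $\delta_i$. Hence

$$\phi_i\zeta_i=-\phi_i\hat\alpha_i-\phi_i^2\ge-\phi_i\psi_i-\phi_i^2.$$

For $i\in h$, we have $\phi_i\zeta_i\ge-\phi_i\psi_i-2|\phi_i|$ and

$$\log\{1+c_iU_i(1-U_i)\}\ge\tfrac12c_i\{\tau(1-\tau)-|\phi_i|\}.$$

Add these bounds and use $\frac52|\phi_i|\le\tau(1-\tau)/4+C\phi_i^2$. ∎

**Lemma 3.** *Under Conditions 1–4, there is a constant $C_2$ such that the event $\Omega=\{H(\hat v)\le C_2m\}$ has probability at least $1-1/n$ for large $n$. On $\Omega$ we also have $H(\delta)\le Cm$.*

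*Proof.* Put $R=C_2m$ and $g_i(t)=\rho_\tau(\varepsilon_i+u_i-t)-\rho_\tau(\varepsilon_i+u_i)$. By convexity, it suffices to show that $\sum_i g_i(v_i)>0$ on $\mathcal T=\{v\in\mathcal V:H(v)=R\}$.

By (A.3) and (A.5), the mean of this sum is at least $cR-Cm$ on $\mathcal T$. Splitting the coordinates of $v\in\mathcal T$ at $|v_i|=1$ gives

$$|\eta'v|=|(P\eta)'v|\le\sqrt R\,\|P\eta\|+R\,\|P\eta\|_\infty.$$

Take $s=\log n\le m$. Standard sub-Gaussian bounds and (A.4) show that $\|P\eta\|$ has $L^s$ norm at most $C\sqrt m$. They also show that $\|P\eta\|_\infty$ has $L^s$ norm at most $C\sqrt{m\log n/n}=o(1)$.

By (A.1) and Markov's inequality, with probability at least $1-e^{-s}$ the sum differs from its mean by at most $C\sqrt{Rm}+o(R)$, uniformly on $\mathcal T$. A large $C_2$ gives the first claim. The second follows from (A.3). ∎

Theorem 2.1 writes $\hat\alpha=-(\phi+\zeta+e)$. Hence, for every $w\in\mathbb R^n$,

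$$w'\hat\alpha+w'B\hat v=w'Bu-w'\zeta-\mathcal R(w),\qquad \mathcal R(w)=w'(e+\phi-B\delta). \tag{A.6}$$

By (A.5),

$$|\mathcal R(w)|\le\sum_{i\in h}|w_i|+C\sum_i|w_i|H(\delta_i). \tag{A.7}$$

The next lemma controls this remainder without a bound on $\|w\|_\infty$.

**Lemma 4.** *Assume Conditions 1–4 and $\mu:=m/\sqrt n\to0$. Put $D=\|\delta\|_4^2$, and let $w$ be nonrandom.*

1. *For large $n$ and all $t\ge1$,*
$$\Pr\big(\Omega\cap\{|w'\zeta|+|\mathcal R(w)|>C\|w\|(\sqrt t+D)\}\big)\le4e^{-t}.$$
2. *$D=o_p(1)$.*
3. *If $\|w\|=1$ and $\|w\|_\infty\to0$, then $\mathcal R(w)=o_p(1)$.*

*Proof.* We have $\|\hat v\|^2\le H(\hat v)\max(1,\|\hat v\|_\infty)$. With (A.4), this shows that on $\Omega$ the vector $\hat v$ lies in $\mathcal T=\{v\in\mathcal V:\|v\|\le C\sqrt m\}$. Every $v\in\mathcal T$ has $\|v\|_\infty\le C\mu$. In particular, $\|\delta\|_\infty\to0$ on $\Omega$.

(1) For $\ell>0$, put $\omega_i=\min(|w_i|,\ell)$ and

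$$Z=\sup_{v\in\mathcal T}\Big|\sum_i\omega_i\{F_i(v_i-u_i)-\tau\}\psi_i\Big|.$$

The summands have mean zero and are $C\omega_i$-Lipschitz in $v_i$ on the relevant range. Separate the value at $v=0$, and apply (A.1), (A.3) and (A.4):

$$EZ\le C\|w\|\|u\|_\infty+C\sqrt m\Big(\sum_i\omega_i^2P_{ii}\Big)^{1/2}\le C\mu\|w\|. \tag{A.8}$$

Changing $\varepsilon_i$ changes $Z$ by at most $\omega_i$. The bounded differences inequality gives $\Pr(Z>EZ+\|w\|\sqrt t)\le e^{-t}$.

Apply Lemma 2 with $c_i=\omega_i/\ell$. By (A.5), (A.7) and the Cauchy–Schwarz inequality, on $\Omega$,

$$|\mathcal R(w)|\le C\{Z+\|w\|D+\ell\,\mathcal E_+\}+\sum_i|w_i|\,I(|w_i|>\ell). \tag{A.9}$$

Choose $\ell=\|w\|/\sqrt t$. The last sum is at most $\|w\|^2/\ell=\|w\|\sqrt t$, and $\Pr(\mathcal E>t)\le e^{-t}$. The tail bound for $w'\zeta$ in Theorem 2.1 completes part 1.

(2) Let $\bar u=S(S'BS)^{-1}S'Bu$ and $y=\hat v-\bar u$. We have $\|\bar u\|\le C\|u\|$. By (A.3) and (A.4),

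$$\|\bar u\|_4^2\le C\sqrt{m/n}\,\|u\|^2\le C\sqrt\mu,\qquad \|u\|_4^2\le C\mu,$$

and $\|y\|^2\le Cm$ on $\Omega$.

For $1\le l\le n$, take $w=S(S'BS)^{-1}s_l$. Then $\|w\|^2\le CP_{ll}$ and $w'\hat\alpha=0$, and (A.6) reads $y_l=-w'\zeta-\mathcal R(w)$. By part 1, there are nonnegative variables $V_l$ with $EV_l^4\le C$ such that

$$|y_l|\le C\sqrt{m/n}\,(V_l+D)\quad\text{on }\Omega.$$

Put $\bar V=(n^{-1}\sum_lV_l^4)^{1/2}$, which is $O_p(1)$. On $\Omega$,

$$\|y\|_4^4\le C\frac mn\sum_ly_l^2(V_l^2+D^2)\le C\mu\bar V\|y\|_4^2+C\mu^2D^2.$$

Hence $\|y\|_4^2\le C\mu(\bar V+D)$. Since $\delta=y+\bar u-u$, we obtain $D\le C\mu(\bar V+D)+C\sqrt\mu$. As $\mu\to0$, this proves part 2.

(3) Take $\ell=\|w\|_\infty$ in (A.9), so that the last sum vanishes. Then use (A.8), part 2 and $\mathcal E_+=O_p(1)$. ∎

#### A.1.3. Proofs of Theorems 2.1–2.3

*Proof of Theorem 2.1.* This proof uses only Lemma 1. Take $\chi_i\equiv w_i$ there to get

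$$E\exp\Big\{w'\zeta-\sum_in_i\Lambda(U_i,w_i)\Big\}=1. \tag{A.10}$$

The subtracted sum is at most $\|w\|^2/4$, which gives the inequality. For $i\in h$ we have $e_i=(\tau-\hat\alpha_i)-(1-U_i)$, a difference of two numbers in $[0,1]$. ∎

*Proof of Theorem 2.2.* We have $\|w_j\|\le C\sqrt n$. Also $w_j'BW=0$, so $w_j'Bu=w_j'B\mathbf g$.

For $j\notin A$, we have $w_j'B\hat v=0$ and $w_j'\hat\alpha=X_j'\hat\alpha$. For $j\in A$, we have $w_j'\hat\alpha=0$ and

$$w_j'B\hat v=(w_j'Bw_j)(\hat\beta_j-\beta_{0j}),$$

where $w_j'Bw_j\ge cn$ by Condition 2. By (A.6), it therefore suffices to prove that

$$\max_j\{|w_j'\zeta|+|\mathcal R(w_j)|\}\le C(\sqrt{nL}+M_nm)$$

with probability tending to one.

If $m=o(\sqrt n)$, use parts 1 and 2 of Lemma 4 with $t=2L$ and a union bound. Otherwise, Theorem 2.1 and a union bound handle $w_j'\zeta$. By (A.7) and Lemma 3, $|\mathcal R(w_j)|\le CM_nm$ on $\Omega$ for all $j$. ∎

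*Proof of Theorem 2.3.* Put $w=w_c/\|w_c\|$. Since $w\in\mathcal V$, we have $w'\hat\alpha=0$ and $\|w\|_\infty^2\le Cm/n$. By (A.6) and part 3 of Lemma 4,

$$\{c'(\hat\beta_A-\beta_{0A})-w_c'B\mathbf g\}/\|w_c\|=-w'\zeta+o_p(1).$$

Fix $t\in\mathbb R$, and let $A_n=\sum_in_i\Lambda(U_i,tw_i)$, which lies in $[0,t^2/4]$. We use three facts:

- $\Lambda(x,y)=x(1-x)y^2/2+O(|y|^3)$, uniformly in $x$;
- $\max_i|U_i-\tau|\to0$ in probability;
- $\sum_{i\in h}w_i^2\le Cm^2/n\to0$.

Together they give $A_n\to A_\infty=t^2\tau(1-\tau)/2$ in probability. By (A.10),

$$Ee^{tw'\zeta}-e^{A_\infty}=E\big[e^{tw'\zeta}(1-e^{A_\infty-A_n})\big].$$

The right side tends to zero by the Cauchy–Schwarz inequality, since $Ee^{2tw'\zeta}\le e^{t^2}$ and $A_n$ is bounded. So the moment generating function of $w'\zeta$ converges to that of $N(0,\tau(1-\tau))$.

The final assertion follows from $|w'B\mathbf g|=|w'Bu|\le C\|u\|$. ∎

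### A.2. Derivation of the results in Section 3

Write $\hat{\mathcal L}=\mathcal L(\hat\beta,\hat\xi)$. On the event in Theorem 2.2, convexity and $S'\hat\alpha=0$ give

$$\mathcal L(\beta,\xi)-\hat{\mathcal L}\ge-n^{-1}\sum_{j\notin A}\beta_jX_j'\hat\alpha\ge-C_0\lambda^*\|\beta_{A^c}\|_1 \tag{A.11}$$

for all $(\beta,\xi)$.

#### A.2.1. Proof of Theorem 3.1

On the same event, $|\hat\beta_j|\ge(a+3/4)\lambda$ for $j\in A$. Suppose $\|\beta-\hat\beta\|_\infty\le\lambda/2$. By (3.1), the active coordinates have the same penalty as at $\hat\beta$, and the inactive ones contribute at least $(\lambda/2)\|\beta_{A^c}\|_1$. Thus (A.11) gives

$$Q(\beta,\xi)-Q(\hat\beta,\hat\xi)\ge(\lambda/4)\|\beta_{A^c}\|_1\ge0.$$

∎

#### A.2.2. Curvature around the oracle estimator

Let $\mathcal C_N$ be the class of sets $\{i:x_i'b+W_i'\xi\ge0\}$ with $b$ $N$-sparse. Because the columns of $W$ span the constants, the threshold $0$ may be replaced by any real number.

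**Lemma 5.** *Let $N\ge1$. Let $I$ retain each element of a fixed set $G\subset\{1,\dots,n\}$ independently with probability $\pi$. For each $\nu>0$ there is $C_\nu$ with the following property. If $n\pi\ge C_\nu(m+NL)$, then with probability at least $1-1/n$,*

$$\big|\,|T\cap I|-\pi|T\cap G|\,\big|\le\nu n\pi\qquad\text{for all } T\in\mathcal C_N.$$

*Proof.* Put $V=m+N$, $n'=\max(|I|,n\pi)$ and $s=\log n$. By Sauer's lemma, $\mathcal C_N$ has at most $p^N(en'/V)^V$ traces on $I$. Given $I$, the $L^s$ norm of $\sup_T|\sum_{i\in T\cap I}\eta_i|$ is therefore at most

$$C\big[n'\{s+NL+V\log(en'/V)\}\big]^{1/2}\le\nu'n',$$

where $\nu'\to0$ as $C_\nu\to\infty$. Since $s\le n\pi$, we have $\|n'\|_{L^s}\le Cn\pi$. Symmetrization and Markov's inequality finish the proof. ∎

**Lemma 6.** *Assume Conditions 1–5 and $\lambda^*\to0$. There are constants $\kappa_1>0$ and $C_*\ge C_0$ such that, with probability tending to one, for all $(\beta,\xi)$ and $b=\beta-\hat\beta$,*

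$$\mathcal L(\beta,\xi)-\hat{\mathcal L}\ge\kappa_1H(\|b\|)-C_*\lambda^{*2}-C_*\lambda^*\|b_{A^c}\|_1. \tag{A.12}$$

*Proof.* Write $v=Xb+W(\xi-\hat\xi)$.

*Step 1: both residual signs are common.* Let $G_\pm=\{i\notin h:\pm r_i>0,\ |\delta_i|\le t_0\}$. These sets are $\mathcal F$-measurable.

Each of the events $\varepsilon_i>t_0$ and $\varepsilon_i<-t_0$ has probability at least $f_-t_0$. By independent auxiliary randomization, thin them to have exactly this probability. Apply Lemma 5 with $N_0=\lfloor cn/L\rfloor$, for a small $c\le\kappa$. By Lemma 3, only $O(m)=o(n)$ indices have $|\delta_i|>t_0$. Hence, with probability tending to one,

$$|T\cap G_+|\ge cn\ \text{ and }\ |T\cap G_-|\ge cn\qquad\text{for all } T\in\mathcal C_{N_0}\text{ with }|T|\ge\kappa n/2. \tag{A.13}$$

Condition on $\mathcal F$, and suppose that (A.13) holds.

*Step 2: sparse directions.* Fix $\varrho\in[C\lambda^*,t_0]$ with $C$ large. By (CI), the events $\{|r_i|\le\varrho\}$, for $i\in G_+\cup G_-$, are conditionally independent. Each has conditional probability at least $\pi=f_-\varrho$. Thin them to probability $\pi$, and call the selected set $I$.

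Take $N=\lfloor cn\varrho/L\rfloor$ with $c$ small. Since $\lambda^*\ge\max(m,L)/n$, we have $1\le N\le N_0$, and Lemma 5 applies to $G_+$ and to $G_-$.

Let $b$ be $N$-sparse. By Condition 5, one of the sets $\{i:v_i\ge\kappa\|b\|\}$ and $\{i:-v_i\ge\kappa\|b\|\}$ has at least $\kappa n/2$ elements. Combine (A.13) with Lemma 5. With conditional probability at least $1-2/n$, we get $|I|\le4n\pi$ and

$$\sum_{i\in I}(\sigma_iv_i)_+\ge cn\pi\|b\|\qquad\text{for all } N\text{-sparse } b\text{ and all }\xi. \tag{A.14}$$

*Step 3: general directions.* We use Maurey's sampling argument [Pisier (1981)]. Given $b$ with $b_{A^c}\ne0$, draw $N$ independent indices $j\notin A$ with probabilities $|b_j|/\|b_{A^c}\|_1$. Form $\tilde b$ by keeping $b_A$ and adding $\operatorname{sgn}(b_j)\|b_{A^c}\|_1/N$ to coordinate $j$ for each draw.

Then $\tilde b$ is $N$-sparse and $E\tilde b=b$, so $E\|\tilde b\|\ge\|b\|$. Also $E|x_i'(\tilde b-b)|\le C_1\|b_{A^c}\|_1/\sqrt N$. Apply (A.14) to $\tilde b$ and average over the draws. Since $\pi/\sqrt N\le C\sqrt{L/n}$, this gives

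$$n^{-1}\sum_{i\in I}(\sigma_iv_i)_+\ge c\varrho\|b\|-C\lambda^*\|b_{A^c}\|_1\qquad\text{for all } b\text{ and }\xi.$$

*Step 4: the loss.* The quantity $\rho_\tau(r_i-v_i)-\rho_\tau(r_i)+\hat\alpha_iv_i$ is nonnegative for every $i$. For $i\notin h$, it equals $(\sigma_iv_i-|r_i|)_+$. Retain only the terms with $i\in I$, and bound $\hat\alpha'v$ as in (A.11):

$$\mathcal L(\beta,\xi)-\hat{\mathcal L}\ge c\varrho\|b\|-C\varrho^2-C\lambda^*\|b_{A^c}\|_1.$$

By a union bound, this holds simultaneously for the $O(\log n)$ values $\varrho=2^{-l}t_0$ in the permitted interval.

If $\|b\|$ exceeds a large multiple of $\lambda^*$, choose $\varrho$ within a factor two of $\min(c'\|b\|,t_0)$, with $c'$ small. This gives (A.12). For the remaining $b$, (A.12) follows from (A.11). ∎

#### A.2.3. Proof of Theorem 3.2

Work on the events in Theorem 2.2 and Lemmas 3 and 6. Take $K$ large. Then $C_*\lambda^*\le\lambda/4$, and $|\hat\beta_j|\ge K\lambda/2\ge2a\lambda$ for $j\in A$.

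For any $\beta$, with $b=\beta-\hat\beta$, define

$$E_1(\beta)=\{j\in A:|\beta_j|<a\lambda\},\qquad E_2(\beta)=\{j\notin A:|\beta_j|>\lambda/2\}.$$

Then

$$|E_1|^{1/2}\le\frac{4\|b\|}{K\lambda},\qquad |E_2|^{1/2}\le\frac{2\|b\|}{\lambda}. \tag{A.15}$$

Both sets are empty if $\|b\|\le\lambda/2$.

(1) Put $b^t=\beta^{(t)}-\hat\beta$, and evaluate $E_1$ and $E_2$ at $\beta^{(t-1)}$. The LLA weights are at most $\lambda$, vanish on $A\setminus E_1$, and are at least $\lambda/2$ on $A^c\setminus E_2$. Comparing the $t$th iterate with the oracle estimator gives

$$\mathcal L(\beta^{(t)},\xi^{(t)})-\hat{\mathcal L}\le\lambda\|b^t_{E_1}\|_1-(\lambda/2)\|b^t_{A^c\setminus E_2}\|_1. \tag{A.16}$$

With (A.12), this yields

$$\kappa_1H(\|b^t\|)\le C_*\lambda^{*2}+\big(\lambda|E_1|^{1/2}+C_*\lambda^*|E_2|^{1/2}\big)\|b^t\|. \tag{A.17}$$

By (A.15), the factor in parentheses is at most $\kappa_1\|b^{t-1}\|/4$ when $K$ is large. So if $\|b^{t-1}\|\le2$, then $\|b^t\|\le1$ for large $n$, and

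$$\|b^t\|\le\|b^{t-1}\|/4+C\lambda^*.$$

We now check the two kinds of start. Condition 5 and Lemma 3 give $\kappa nH(\kappa\|\hat\beta-\beta_0\|)\le C_2m$, so $\|\hat\beta-\beta_0\|\to0$. Hence $\|\beta^{(0)}-\beta_0\|\le1$ implies $\|b^0\|\le2$. If instead $\beta^{(0)}=0$, then $E_1=A$ and $E_2=\varnothing$. In that case (A.17) gives $\|b^1\|\le1$, provided $q\lambda^2\le\kappa_1^2/4$.

Since $\lambda\ge n^{-1/2}$, the recursion gives $\|b^{t-1}\|\le\lambda/2$ for all $t\ge\log n$ when $n$ is large. For such $t$, both $E_1$ and $E_2$ are empty. Then (A.11) and (A.16) force $\beta^{(t)}_{A^c}=0$ and $\mathcal L(\beta^{(t)},\xi^{(t)})=\hat{\mathcal L}$.

(2) Take $c_0\le1$. By uniform integrability and the weak law of large numbers, $\hat{\mathcal L}\le n^{-1}\sum_i|\varepsilon_i+u_i|\le C$ with probability tending to one. Since $p_\lambda\le a\lambda^2$, it follows that $Q(\hat\beta,\hat\xi)\le C$.

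Let $(\beta,\xi)$ satisfy $Q(\beta,\xi)\le Q(\hat\beta,\hat\xi)$, and evaluate $E_1$ and $E_2$ at $\beta$. By (3.1), we have $\lambda^2|E_2|\le C$ and

$$\mathcal L(\beta,\xi)-\hat{\mathcal L}+\frac{\lambda^2}4|E_2|+\frac\lambda2\|b_{A^c\setminus E_2}\|_1\le a\lambda^2|E_1|. \tag{A.18}$$

By (A.15) and $|E_1|\le q$, the right side is at most

$$a\min\{16\|b\|^2/K^2,\ 4\sqrt q\,\lambda\|b\|/K\}\le\kappa_1H(\|b\|)/4.$$

Put $x=C_*\lambda^*|E_2|^{1/2}$. Then $x\le C/K\le\kappa_1/4$. Considering $\|b\|\le1$ and $\|b\|>1$ separately gives

$$x\|b\|\le\kappa_1H(\|b\|)/4+x^2/\kappa_1\le\kappa_1H(\|b\|)/4+\lambda^2|E_2|/8.$$

Insert (A.12) into (A.18), and use $C_*\lambda^*\|b_{E_2}\|_1\le x\|b\|$. The result is $\kappa_1H(\|b\|)/2\le C_*\lambda^{*2}$. Hence $\|b\|\le\lambda/2$, and both $E_1$ and $E_2$ are empty.

Now (A.11) and (A.18) force $\beta_{A^c}=0$ and $\mathcal L(\beta,\xi)=\hat{\mathcal L}$. So $(\beta,\xi)$ solves (2.1), and $Q(\beta,\xi)=Q(\hat\beta,\hat\xi)$. ∎

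#### A.2.4. Proof of Theorem 3.3

*The model.* Take an $m\times m$ Hadamard matrix whose first column consists of ones, and repeat each row $T$ times. This gives $m$ blocks of observations. The first column is the intercept, and the other $m-1$ columns form $X_A$, with coefficients equal to $2$.

Let $x$ be an inactive column that, in each block, takes the values $1$ and $-1$ exactly $(T-1)/2$ times each and the value $0$ once. Fill the other $p-m$ inactive columns with independent random signs, independent of the errors. By Fubini's theorem, these columns can be fixed at the end. Let

$$f_i(t)=\tfrac12+\tfrac14x_i\sin(2\pi t),\qquad F_i(t)=\tfrac12+\tfrac t2+\frac{x_i}{8\pi}\{1-\cos(2\pi t)\},\qquad |t|\le1.$$

Conditions 1–4 hold, $B=I/2$, and $\gamma_n=0$. For active $j$ we have $w_j=X_j$. For inactive $j$, the vector $w_j$ is $X_j$ minus its block means. Thus $M_n\le2$.

*The score of $x$.* The space $\mathcal V$ consists of the vectors that are constant on blocks. On block $l$, therefore, $\delta_i$ equals the median $\delta^{(l)}$ of the errors in that block. We have $\hat\alpha_i=\pm1/2$ for $i\notin h$. For $i\in h$, we have $\hat\alpha_i=0$ and $e_i=\phi_i$. Hence

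$$-x'\hat\alpha=\frac{T-1}{8\pi}\sum_{l=1}^m\{1-\cos(2\pi\delta^{(l)})\}+x'e+x'\zeta,\qquad |x'e|\le\sum_{l=1}^m|\delta^{(l)}|.$$

The medians are i.i.d. and lie in $[-1,1]$. The average of the $F_i(t)$ over a block is $(1+t)/2$. The central limit theorem for the count $\#\{i\text{ in block }l:\varepsilon_i\le t/\sqrt T\}$ therefore gives $\sqrt T\,\delta^{(l)}\to N(0,1)$ in distribution.

It follows that $x'e=o_p(m)$. It also follows that, with probability tending to one, at least $m/4$ blocks have $T^{-1/2}\le|\delta^{(l)}|\le1/2$. Since $1-\cos(2\pi t)\ge8t^2$ for $|t|\le1/2$, we obtain

$$-x'\hat\alpha\ge m/15-|x'\zeta| \tag{A.19}$$

with probability tending to one. By Theorem 2.1, $\Pr(|x'\zeta|>\sqrt{nt})\le2e^{-t}$.

(1) Given $\hat\alpha$, the variables $2X_j'\hat\alpha$ for the random columns are independent sums of $n-m$ random signs. There are at least $p/2$ of them. Such a sum exceeds $y\in[0,cn]$ with probability at least $c\exp(-Cy^2/n)$. So their maximum is at least $c\sqrt{nL}$ with probability tending to one.

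When $m>\sqrt{nL}$, we have $x'\zeta=o_p(m)$, and we use (A.19) instead. In both cases, with probability tending to one,

$$\max_{j\notin A}n^{-1}|X_j'\hat\alpha|>c\{\sqrt{L/n}+m/n\}. \tag{A.20}$$

Let $\lambda$ be at most the right side of (A.20), which tends to zero. Each $\hat\beta_j-\beta_{0j}$ with $j\in A$ is an average of signed block medians, so $|\hat\beta_j|\ge1>a\lambda$ for large $n$.

Suppose the oracle estimator is a local minimizer of $Q$. Since $p_\lambda(t)\le\lambda t$, it is also a local minimizer of the convex function $\mathcal L+\lambda\|\beta_{A^c}\|_1$. The subgradient condition then gives a vector $\alpha$ with $\alpha_i\in\partial\rho_\tau(r_i)$, $S'\alpha=0$ and $|X_j'\alpha|\le n\lambda$ for all $j\notin A$. The first two properties force $\alpha=\hat\alpha$, and this contradicts (A.20).

(2) Now make $x$ active as well, with coefficient $2$. It is orthogonal to the previous columns of $S$, so Conditions 1–4 still hold. Keep $s_i$ and $\hat\alpha$ as in the block model. The estimation error of the new coefficient minimizes the convex function

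$$\Psi(t)=\min_\theta\sum_i\rho_\tau(\varepsilon_i-s_i'\theta-tx_i),$$

which satisfies $\Psi(t)\ge\Psi(0)-t\,x'\hat\alpha$. If $-x'\hat\alpha>0$, every minimizer is nonpositive. By (A.19), this event has probability at least

$$1-2\exp\{-m^2/(225n)\}-o(1),$$

which exceeds $3/4$ for large $n$ when $m\ge25\sqrt n$. ∎
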